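\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\mw}{w}
\DeclareMathOperator{\SPAN}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

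\title{Weak saturation of multipartite hypergraphs\\ without a fixed direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of a $q$-uniform hypergraph ($q$-graph) $F$ is \emph{weakly
$H$-saturated} if the remaining edges of $F$ can be inserted one at a time,
each completing a copy of $H$. Bulavka, Tancer and Tyomkyn found the minimum
size of such a subgraph for complete $d$-partite $q$-graphs $F$ and $H$ in the
directed setting, where a single vector prescribes how many vertices a copy of
$H$ takes from each class of $F$.

We replace this vector by a family of vectors. We determine the weak
saturation number exactly when the family is the set of bases of a discrete
polymatroid, and up to $O(n^{q-2})$ in an $n$-vertex host when it is an
arbitrary fixed family. In particular, we solve the undirected problem
asymptotically for all $d\geq q$ and all complete $d$-partite $H$. We also
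solve it exactly, in every complete $d$-partite host, for a class of $H$ that
includes all those whose class sizes differ by at most two. This extends
results of Moshkovitz and Shapira and of Terekhov for $d=q$. The proofs
represent the host by a hyperplane arrangement over a field of characteristic
two.
\end{abstract}

\section{Introduction}

Throughout, a $q$-uniform hypergraph, or \emph{$q$-graph}, is regarded as a set
of edges. Given $q$-graphs $F$ and $H$, a subgraph $G\subseteq F$ is
\emph{weakly $H$-saturated} in $F$ if there is an enumeration $e_1,\dots,e_k$
of $F\setminus G$ in which each $e_j$ lies in a copy of $H$ inside
$G\cup\{e_1,\dots,e_j\}$. The least size of such a $G$ is the \emph{weak
saturation number} $\wsat(F,H)$.

The notion goes back to Bollob\'as~\cite{Bol}. His conjecture on the case of
two cliques was proved by Frankl~\cite{Fra} and Kalai~\cite{Kal84,Kal85}; see
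also~\cite{Lov,Alon}. When $F$ is a large clique, Shapira and
Tyomkyn~\cite{ST} showed that the suitably normalized weak saturation number
converges for every $H$, and Terekhov~\cite{Ter2} found the best general lower
bound in terms of the minimum positive co-degree. Exact values remain rare,
even for complete bipartite graphs~\cite{KMM}.

Our subject is the case where $F=K^q_{n_1,\dots,n_d}$ and
$H=K^q_{r_1,\dots,r_d}$ are complete $d$-partite $q$-graphs with
$d\geq q\geq2$. The subscripts are the class sizes, and the edges are all
$q$-sets with at most one vertex in each class. Besides the problem above,
called \emph{undirected}, there is a \emph{directed} one, in which only copies
of $H$ with $r_i$ vertices in the $i$-th class of $F$ may be used. For $d=q$
the directed problem was solved by Alon~\cite{Alon} and the undirected one by
Moshkovitz and Shapira~\cite{MS}. Bulavka, Tancer and Tyomkyn~\cite{BTT} then
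solved the directed problem for all $d\geq q$, which also settles the
undirected one if $r_1=\dots=r_d$.

Both are instances of the following question. Let $K^q_\bn$ be the complete
$d$-partite $q$-graph on $N=N_1\sqcup\dots\sqcup N_d$, where $|N_i|=n_i$. The
\emph{profile} of $R\subseteq N$ is the vector $(|R\cap N_i|)_{i\in[d]}$. For a
finite family $\cR$ of positive integer vectors, let $\mw(K^q_\bn,\cR)$ be the
least size of a subgraph of $K^q_\bn$ whose missing edges can be inserted one
at a time so that each completes an induced subgraph $K^q_\bn[R]$ with the
profile of $R$ in $\cR$. The directed problem is the case $\cR=\{\br\}$. The
undirected one is the case where $\cR$ is the family $S(\br)$ of all
permutations of $\br$ (see Lemma~\ref{l:sequence}).

For $d=q$, Terekhov~\cite{Ter1} recently determined $\mw(K^q_\bn,\cR)$ for
every $\cR$, extending~\cite{BBMR,MS}. He also carried the theorem
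of~\cite{BTT} over to more general hosts. For $d>q$ he gave a lower bound valid
for every $\cR$, and showed it to be tight when $\cR$ has a coordinatewise
least member, in which case the problem is again the directed one.

Here we treat $d>q$ for families without a least member. To state the results,
put
\[
 D(\bn,\cR):=\{\bx\in\Z^d\colon \br\leq\bx\leq\bn\text{ for some }\br\in\cR\}.
\]
Given such a set $D$ and $\bx\in D$, call an index $i$ \emph{loose} for $\bx$
if
\[
 (x_1,\dots,x_{i-1},\,x_i-1,\,n_{i+1},\dots,n_d)\in D,
\]
and let $m_q(D)$ be the number of $\bx\in D$ with at most $q$ loose indices.
We say that $\cR$ has the \emph{exchange property} if its members have the same
coordinate sum and, whenever $\br,\bs\in\cR$ and $r_i<s_i$, there is a $j$ with
$r_j>s_j$ and $\br+\bu_i-\bu_j\in\cR$. Here $\bu_i$ is the $i$-th unit vector.
Such families are known as M-convex sets, or as the sets of bases of discrete
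polymatroids~\cite{HH,Mur}.

\begin{theorem}\label{t:exchange}
Let $d\geq q\geq2$. If $\cR$ has the exchange property and $D=D(\bn,\cR)$ is
non-empty, then
\[
 \mw(K^q_\bn,\cR)=\sum_{I\in\binom{[d]}q}\prod_{i\in I}n_i-m_q(D).
\]
\end{theorem}

For $\cR=\{\br\}$ the index $i$ is loose exactly when $x_i>r_i$. Thus
$m_q(D)=\sum_{|I|\leq q}\prod_{i\in I}(n_i-r_i)$, and we recover the main
theorem of~\cite{BTT}. The family $S(\br)$ has the exchange property only when
the entries of $\br$ differ by at most one. Nevertheless, the same formula
holds in the undirected setting over a considerably wider range.

\begin{theorem}\label{t:undirected}
Let $d\geq q\geq2$, $1\leq r_1\leq\dots\leq r_d$, $\bn\geq\br$ and
$D=D(\bn,S(\br))$. Then
\begin{equation}\label{e:undirected}
 \wsat(K^q_\bn,K^q_\br)\leq\sum_{I\in\binom{[d]}q}\prod_{i\in I}n_i-m_q(D).
\end{equation}
Equality holds in each of the following cases:
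\begin{enumerate}[(a)]
\item $r_d-r_1\leq2$;
\item the distinct entries of $\br$ form an arithmetic progression with
difference $1$ or $2$, and each of them, except possibly the smallest and the
largest, occurs at least $q-1$ times.
\end{enumerate}
\end{theorem}

For graphs the multiplicity condition is automatic, and we also obtain an
explicit error term for all remaining $\br$. Write $|\br|$ for the coordinate
sum of $\br$, and $\varphi(x)$ for the largest entry of $\br$ not exceeding $x$.

\begin{corollary}\label{c:graphs}
Let $d\geq2$, $1\leq r_1\leq\dots\leq r_d$ and $\bn\geq\br$, and put
\[
 W:=\sum_{i<j}r_ir_j-1+\sum_{i=1}^d\ \sum_{x=r_i+1}^{n_i}
 \bigl(|\br|-1-\varphi(x)\bigr).
\]
Then
\[
 W-\sum_{p=1}^{d-1}p\binom{r_{p+1}-r_p}2\leq\wsat(K^2_\bn,K^2_\br)\leq W.
\]
The upper bound is attained if the distinct entries of $\br$ form an arithmetic
progression with difference $1$ or~$2$.
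\end{corollary}

Our last theorem gives the leading term with no structural assumption on $\cR$.
Its condition $\br\leq\bn$ is harmless, since members of $\cR$ violating it can
be discarded.

\begin{theorem}\label{t:asymptotic}
Fix $d\geq q\geq2$ and a finite non-empty family $\cR$ of positive integer
vectors. If $\br\leq\bn$ for all $\br\in\cR$, then
\begin{equation}\label{e:asymptotic}
 \mw(K^q_\bn,\cR)=\sum_{I\in\binom{[d]}{q-1}}
 \Bigl(\min_{\br\in\cR}\sum_{j\notin I}r_j-1\Bigr)\prod_{i\in I}n_i
 +O(|\bn|^{q-2}).
\end{equation}
In particular, for all fixed $1\leq r_1\leq\dots\leq r_d$,
\begin{equation}\label{e:asymptotic2}
 \wsat(K^q_{n,\dots,n},K^q_{r_1,\dots,r_d})
 =\binom d{q-1}(r_1+\dots+r_{d-q+1}-1)\,n^{q-1}+O(n^{q-2}).
\end{equation}
\end{theorem}

For example, $\wsat(K_{n,n,n},K_{a,b,c})=3(a+b-1)n+O(1)$ when $a\leq b\leq c$,
whereas the lower bound of~\cite[Theorem~2.1]{Ter1} is $3(2a-1)n+O(1)$. We
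conjecture that equality holds in~\eqref{e:undirected} for every $\br$, but we
have not been able to prove this. The remark at the end of
Section~\ref{sec:undirected} shows where our method stops.

The lower bounds in~\cite{BTT,Ter1} use exterior algebra. We instead represent
the classes of the host by pencils of parallel hyperplanes, and the copies of
$H$ by products of affine functions. The use of general position and a
triangular matrix follows Lov\'asz~\cite{Lov} and Frankl~\cite{Fra}; a
different polynomial method for bootstrap percolation is due to Hambardzumyan,
Hatami and Qian~\cite{HHQ}. Spaces spanned by products of linear forms are the
subject of zonotopal algebra~\cite{HR}, and we borrow from Ardila and
Postnikov~\cite{AP} the idea of controlling them by directional degrees and
deletion--contraction. Loose indices are modelled on the notion of activity for
polymatroids in~\cite{Kalman}. For Theorem~\ref{t:undirected} we need an
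additional degree function, which relies on squaring being additive in
characteristic two.

Section~\ref{sec:upper} contains the constructions and
Section~\ref{sec:algebra} the algebraic tools. We finish the proof of
Theorem~\ref{t:exchange} in Section~\ref{sec:exchange}, where we also determine
the weak saturation number of a clique in a complete multipartite host.
Theorem~\ref{t:undirected} and Corollary~\ref{c:graphs} are proved in
Section~\ref{sec:undirected}, and Theorem~\ref{t:asymptotic} in
Section~\ref{sec:large}.

\paragraph*{Notation.} We write $[d]=\{1,\dots,d\}$, and $\binom Mq$ for the
family of $q$-subsets of $M$. The sets $I\cup\{i\}$ and $I\setminus\{i\}$ are
shortened to $I+i$ and $I-i$. Vectors are compared coordinatewise. When a
coordinate is deleted from $\bn$ or from a profile, the other coordinates keep
their labels and their order. For the sake of induction we allow empty classes
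and $q\in\{0,1\}$; the only edge of $K^0_\bn$ is the empty set.

\section{Theorems~\ref{t:exchange} and~\ref{t:undirected}: the upper bound}
\label{sec:upper}

Let $q\geq0$. A \emph{$q$-filter with top $\bn$} is a non-empty set $D$ of
non-negative integer vectors $\bx\leq\bn$, each with at least $q$ positive
entries, such that $\bx\in D$ and $\bx\leq\by\leq\bn$ imply $\by\in D$. The
non-empty sets $D(\bn,\cR)$ from the introduction are $q$-filters. A
\emph{$D$-sequence} is a list $(e_1,R_1),\dots,(e_k,R_k)$, where each $e_j$ is
an edge of $K^q_\bn$, each $R_j\subseteq N$ has its profile in $D$, and
\[
 e_j\subseteq R_j\ \text{ for all }j,\qquad
 e_j\not\subseteq R_h\ \text{ for all }h<j.
\]
Let $M_q(D)$ be the greatest length of a $D$-sequence.

\begin{lemma}\label{l:sequence}
Let $d\geq q\geq2$. If $\cR$ consists of positive vectors and $D=D(\bn,\cR)$ is
non-empty, then $\mw(K^q_\bn,\cR)=|K^q_\bn|-M_q(D)$. Moreover,
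$\wsat(K^q_\bn,K^q_\br)=\mw(K^q_\bn,S(\br))$ for every positive $\br$.
\end{lemma}

\begin{proof}
The inserted edges, paired with the vertex sets of the subgraphs they complete,
form a $D$-sequence. Conversely, the edges of a $D$-sequence are distinct.
Delete them from $K^q_\bn$ and reinsert them in order. Then $e_j$ completes
$K^q_\bn[R_j]$. As the members of $\cR$ are positive, some set between $e_j$
and $R_j$ has its profile in $\cR$, so the insertion is legal.

For the second statement consider a copy of $K^q_\br$ in $K^q_\bn$. Two
vertices from different classes of the copy lie in a common edge, and hence in
different classes of the host. Both hypergraphs have $d$ classes, so each class
of the copy lies in its own class of the host. The copies are therefore exactly
the subgraphs $K^q_\bn[R]$ with the profile of $R$ in $S(\br)$.
\end{proof}

Call $i$ \emph{removable} if $\bn-\bu_i\in D$. A removable index exists unless
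$D=\{\bn\}$. For $q\geq1$ and removable $i$ define
\[
 D\setminus i:=\{\bx\in D\colon x_i<n_i\},\qquad
 D/i:=\{(x_j)_{j\neq i}\colon \bx\in D,\ x_i=n_i\}.
\]
The first is a $q$-filter with top $\bn-\bu_i$, and the second is a
$(q-1)$-filter with top $(n_j)_{j\neq i}$.

\begin{lemma}\label{l:recursion}
Let $D$ be a $q$-filter with top $\bn$. If $q=0$ or $D=\{\bn\}$, then
$M_q(D)=m_q(D)=1$. Otherwise
\begin{align}
 M_q(D)&\geq M_q(D\setminus i)+M_{q-1}(D/i)
 &&\text{for every removable }i,\label{e:Mrec}\\
 m_q(D)&=m_q(D\setminus i)+m_{q-1}(D/i)
 &&\text{for the smallest removable }i.\label{e:mrec}
\end{align}
Consequently, $M_q(D)\geq m_q(D)$.
\end{lemma}

\begin{proof}
If $q=0$ or $D=\{\bn\}$, then the host has an edge and $R_1$ contains every
edge, so $M_q(D)=1$. The lexicographically first member of $D$ is the only one
without a loose index, which gives $m_q(D)=1$ in both cases.

To prove~\eqref{e:Mrec}, fix $v\in N_i$. Take a longest
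$(D\setminus i)$-sequence on $N-v$. Append to it the pairs
$(e+v,R\cup N_i)$, where $(e,R)$ runs through a longest $(D/i)$-sequence on
$N\setminus N_i$. The appended edges contain $v$ and the sets in the first part
do not, so the result is a $D$-sequence.

Now let $i$ be the smallest removable index. For $j<i$ all members of $D$ have
$x_j=n_j$, so $j$ is never loose in $D$, $D\setminus i$ or $D/i$. Hence a vector
with $x_i<n_i$ has the same loose indices in $D$ as in $D\setminus i$. For a
vector with $x_i=n_i$ the loose indices are $i$ and those of its image in
$D/i$. This proves~\eqref{e:mrec}. The last assertion follows by induction on
$|\bn|$.
\end{proof}

Together, the two lemmas give the upper bounds in Theorems~\ref{t:exchange}
and~\ref{t:undirected}.

\section{Algebraic background}\label{sec:algebra}

The idea is easiest to see for graphs. Draw each vertex as a line in the plane,
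so that the classes become parallel classes and no three lines meet in a point.
The crossing points are then the edges of the host. Multiplying the equations
of all lines outside a set $R$ gives a polynomial which is non-zero at
precisely the edges inside $R$. A $D$-sequence thus produces linearly
independent polynomials, and it remains to place them in a small space. We will
do so by bounding their degrees in the directions of the parallel classes.

\subsection{Hyperplane arrangements.}
Fix an infinite field $\F$ of characteristic two. Let $V$ be a $q$-dimensional
vector space over $\F$, and let $\F[V]$ be the ring of polynomials on $V$.
Choose linear forms $\ell_1,\dots,\ell_d$ on $V$, any $q$ of which are linearly
independent. Everything below holds for every such choice. For $I\subseteq[d]$
with $|I|<q$ put
\[
 V_I:=\bigcap_{i\in I}\ker\ell_i,\qquad V_\emptyset=V.
\]
Note that $\ell_j$ vanishes on $V_I$ if and only if $j\in I$. For a $q$-filter
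$D$ with top $\bn$ define
\[
 \cP_q(D):=\SPAN\Bigl\{\prod_{j=1}^d\ell_j^{\,n_j-x_j}\colon\bx\in D\Bigr\}
 \subseteq\F[V].
\]

\begin{lemma}\label{l:polynomial}
For $q\geq1$ and every $q$-filter $D$ we have $M_q(D)\leq\dim\cP_q(D)$.
\end{lemma}

\begin{proof}
Assign a scalar $t_v$ to every vertex and put $f_v:=\ell_i-t_v$ for
$v\in N_i$. For each edge $e$, the functions $f_v$ with $v\in e$ have a unique
common zero $p_e\in V$, which depends linearly on $(t_v)_{v\in e}$. If
$w\notin e$, then $f_w(p_e)$ is a linear function of $(t_v)_{v\in N}$ in which
$t_w$ has a non-zero coefficient. As $\F$ is infinite, we can choose the
scalars so that $f_w(p_e)=0$ only for $w\in e$.

Put $P_R:=\prod_{v\notin R}f_v$. Then $P_R(p_e)\neq0$ if and only if
$e\subseteq R$. If $R$ has profile $\bx\in D$, expanding the product expresses
$P_R$ in terms of the polynomials $\prod_j\ell_j^{\,n_j-y_j}$ with
$\bx\leq\by\leq\bn$, so $P_R\in\cP_q(D)$. For a $D$-sequence, the matrix
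$(P_{R_h}(p_{e_j}))_{h,j}$ is triangular with non-zero diagonal. Hence the
polynomials $P_{R_h}$ are linearly independent.
\end{proof}

When $d=q$ we have $\dim\cP_q(D)\leq|D|=m_q(D)$, so at this point we already
recover the values of $\mw(K^d_\bn,\cR)$ found in~\cite{MS,Ter1}.

\subsection{Two directional degrees.}
Let $L$ be a subspace of $V$ and $g\in\{1,2\}$. For non-zero $P\in\F[V]$ let
$\deg^{(g)}_LP$ be the least $k\geq0$ such that $P$ is a sum of terms
\[
 C\,\lambda_1^{a_1}\cdots\lambda_k^{a_k},\qquad 0\leq a_1,\dots,a_k\leq g,
\]
where the $\lambda_h$ are linear forms and $C$ is a polynomial in linear forms
vanishing on $L$. We put $\deg^{(g)}_L0=-\infty$ and abbreviate $\deg^{(1)}_L$
to $\deg_L$. Thus $\deg_V$ is the usual degree.

\begin{lemma}\label{l:coordinates}
Let $y_1,\dots,y_p,z_1,\dots,z_{q-p}$ be linear coordinates on $V$ in which
$L=\{z_1=\dots=z_{q-p}=0\}$. Then $\deg^{(g)}_LP$ is the maximum of
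$\sum_{h=1}^p\lceil\alpha_h/g\rceil$ over the monomials $y^\alpha z^\gamma$
occurring in $P$.
\end{lemma}

\begin{proof}
Denote the maximum by $\mu(P)$. Splitting each $y_h^{\alpha_h}$ into
$\lceil\alpha_h/g\rceil$ powers with exponents at most $g$ shows that
$\deg^{(g)}_LP\leq\mu(P)$. For the converse, note that
$\mu(P+Q)\leq\max\{\mu(P),\mu(Q)\}$ and $\mu(PQ)\leq\mu(P)+\mu(Q)$, and that
$\mu(C)\leq0$ for $C$ as above. So it suffices to check that
$\mu(\lambda^a)\leq1$ for a linear form $\lambda$ and $a\leq g$. This is clear
for $a\leq1$. For $a=g=2$ it holds because, in characteristic two, $\lambda^2$
is a linear combination of the squares of the coordinates.
\end{proof}

This is the only place where the characteristic matters.

\begin{lemma}\label{l:degree}
Let $\ell$ be a non-zero linear form, $a\geq0$ and $g\in\{1,2\}$. Let $P'$ be
the restriction of $P\in\F[V]$ to $\ker\ell$.
\begin{enumerate}[(i)]
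\item If $\ell$ vanishes on $L$, then
$\deg^{(g)}_LP'\leq\deg^{(g)}_LP=\deg^{(g)}_L(\ell^aP)$.
\item If $\ell$ does not vanish on $L$, then
\[
 \deg^{(g)}_{L\cap\ker\ell}P'+\lceil a/g\rceil\leq\deg^{(g)}_L(\ell^aP)
 \leq\deg^{(g)}_LP+\lceil a/g\rceil.
\]
For $g=1$ the second inequality is an equality.
\item We have $\deg_{L'}P\leq\deg_LP\leq2\deg^{(2)}_LP$ for every subspace
$L'\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:coordinates}, choosing $z_1=\ell$ for (i) and $y_1=\ell$
for (ii). Restricting to $\ker\ell$ keeps exactly the monomials not involving
this coordinate, and multiplying by $\ell^a$ raises its exponent by $a$. Both
statements follow. For the first inequality in (iii), choose coordinates in
which $L$ and $L'$ are both coordinate subspaces. The second follows from
$\alpha\leq2\lceil\alpha/2\rceil$.
\end{proof}

\subsection{Division and restriction.}
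Let $q\geq1$ and $i\in[d]$. The restrictions of the forms $\ell_j$, $j\neq i$,
to $\ker\ell_i$ have the property that any $q-1$ of them are independent.
Whenever we delete the coordinate $i$ and lower $q$ by one, we use these forms.
The subspace they associate with $I\subseteq[d]-i$, $|I|<q-1$, is $V_{I+i}$.

For a finite-dimensional subspace $U\subseteq\F[V]$ put
\[
 U\setminus i:=\{Q\in\F[V]\colon\ell_iQ\in U\},\qquad
 U/i:=\{P|_{\ker\ell_i}\colon P\in U\}.
\]
A polynomial vanishes on $\ker\ell_i$ exactly when $\ell_i$ divides it, so
\begin{equation}\label{e:split}
 \dim U=\dim(U\setminus i)+\dim(U/i).
\end{equation}
We will apply this to spaces defined by degree conditions. For a $q$-filter $D$
with top $\bn$ let
\[
 \beta_D(I):=\max_{\bx\in D}\sum_{j\notin I}(n_j-x_j),\qquad
 \cC_q(D):=\{P\in\F[V]\colon\deg_{V_I}P\leq\beta_D(I)
 \text{ whenever }|I|<q\}.
\]
Lemma~\ref{l:degree} gives $\cP_q(D)\subseteq\cC_q(D)$. If $q=0$ or
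$D=\{\bn\}$, then $\cC_q(D)$ consists of the constants.

\begin{lemma}\label{l:Crec}
Let $q\geq1$ and let $i$ be removable for the $q$-filter $D$. Suppose that for
all $I$ with $|I|<q$,
\begin{equation}\label{e:beta}
 \beta_{D\setminus i}(I)\geq
 \begin{cases}
  \beta_D(I)-1&\text{if }i\notin I,\\
  \min\{\beta_D(I),\,\beta_D(I-i)-1\}&\text{if }i\in I.
 \end{cases}
\end{equation}
Then $\dim\cC_q(D)\leq\dim\cC_q(D\setminus i)+\dim\cC_{q-1}(D/i)$.
\end{lemma}

\begin{proof}
Let $\ell_iQ\in\cC_q(D)$. If $i\notin I$, then $\deg_{V_I}Q\leq\beta_D(I)-1$ by
Lemma~\ref{l:degree}(ii). If $i\in I$, then $\deg_{V_I}Q\leq\beta_D(I)$ by
Lemma~\ref{l:degree}(i), and
$\deg_{V_I}Q\leq\deg_{V_{I-i}}Q\leq\beta_D(I-i)-1$ by
Lemma~\ref{l:degree}(iii). Thus
$\cC_q(D)\setminus i\subseteq\cC_q(D\setminus i)$.

Since $D$ is closed under raising $x_i$ to $n_i$, we have
$\beta_{D/i}(I)=\beta_D(I+i)$ for $I\subseteq[d]-i$. Therefore
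Lemma~\ref{l:degree}(i) gives $\cC_q(D)/i\subseteq\cC_{q-1}(D/i)$. Now
apply~\eqref{e:split}.
\end{proof}

\section{Theorem~\ref{t:exchange}: the lower bound}\label{sec:exchange}

Call a $q$-filter $D$ \emph{polymatroidal} if for all $\bx,\by\in D$ with
$|\bx|>|\by|$ there is a $j$ with $x_j>y_j$ and $\bx-\bu_j\in D$. This property
is clearly inherited by $D\setminus i$ and $D/i$. The next lemma is the usual
passage from basis exchange to augmentation, and we include its short proof.

\begin{lemma}\label{l:augment}
If $\cR$ has the exchange property and $D=D(\bn,\cR)$ is non-empty, then $D$ is
polymatroidal.
\end{lemma}

\begin{proof}
Let $\bx,\by\in D$ with $|\bx|>|\by|$. Choose $\br\leq\bx$ and $\bs\leq\by$ in
$\cR$ minimizing $\sum_h|r_h-s_h|$. As $|\br|=|\bs|$, some $j$ satisfies
$x_j-r_j>y_j-s_j\geq0$. In particular $\bx-\bu_j\geq\br$, so $\bx-\bu_j\in D$.
If $r_j<s_j$, the exchange property would give a member
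$\br+\bu_j-\bu_h\leq\bx$ of $\cR$ closer to $\bs$. Hence $r_j\geq s_j$, and so
$x_j>y_j$.
\end{proof}

\begin{proposition}\label{p:polymatroid}
Every polymatroidal $q$-filter satisfies $m_q(D)=M_q(D)=\dim\cC_q(D)$. For such
a filter,~\eqref{e:Mrec} is an equality for every removable $i$.
\end{proposition}

\begin{proof}
We first verify~\eqref{e:beta} for any removable $i$. Given $I$, choose
$\by\in D$ that agrees with $\bn$ on $I$ and satisfies
$|\bn|-|\by|=\beta_D(I)$.

We claim that $\beta_{D\setminus i}(I)\geq\beta_D(I)-1$, whether or not
$i\in I$. This is trivial if $\beta_D(I)=0$. Otherwise start with
$\bx=\bn-\bu_i$ and, as long as $|\bx|>|\by|$, replace $\bx$ by a vector
$\bx-\bu_j\in D$ with $x_j>y_j$. There are $\beta_D(I)-1$ steps. In each of them
$y_j<n_j$, so $j\notin I$. The final vector lies in $D\setminus i$ and proves
the claim.

The only case of~\eqref{e:beta} not covered by the claim is that of $i\in I$
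and $\beta_D(I-i)>\beta_D(I)$. Here some $\bz\in D$ agrees with $\bn$ on $I-i$
and has $|\bz|<|\by|$. Thus $\by-\bu_j\in D$ for some $j$ with $y_j>z_j$, and
necessarily $j\notin I-i$. The choice of $\by$ rules out $j\notin I$, so $j=i$.
Now $\by-\bu_i\in D\setminus i$ shows that
$\beta_{D\setminus i}(I)\geq\beta_D(I)$, as required.

By induction on $|\bn|$, Lemma~\ref{l:Crec} and~\eqref{e:mrec} yield
$\dim\cC_q(D)\leq m_q(D)$. Lemmas~\ref{l:recursion} and~\ref{l:polynomial} give
$m_q(D)\leq M_q(D)\leq\dim\cC_q(D)$, so the three quantities agree.
Lemma~\ref{l:Crec} then supplies the reverse of~\eqref{e:Mrec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exchange}]
By Lemma~\ref{l:augment} and Proposition~\ref{p:polymatroid} we have
$M_q(D)=m_q(D)$. The theorem follows from Lemma~\ref{l:sequence}.
\end{proof}

Since filters may contain vectors with zero entries, we can also treat cliques.
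The following formula is the Frankl--Kalai theorem when all $n_i=1$, and is
contained in~\cite{BTT} when $s=d$.

\begin{corollary}
For $d\geq s\geq q\geq2$ and positive $\bn$, the complete $q$-graph $K^q_s$ on
$s$ vertices satisfies
\[
 \wsat(K^q_\bn,K^q_s)=|K^q_\bn|-\sum_{I\subseteq[d],\ |I|\leq q}
 \binom{d-s+q-|I|}{q-|I|}\prod_{i\in I}(n_i-1).
\]
\end{corollary}

\begin{proof}
Let $\cR$ consist of the $0/1$-vectors with $s$ ones, and let $D=D(\bn,\cR)$.
The proof of Lemma~\ref{l:augment} does not use positivity, so $D$ is
polymatroidal. The copies of $K^q_s$ are induced by the sets with profile in
$\cR$, and every edge inside a set $R$ with profile in $D$ extends to such a
copy inside $R$. As in Lemma~\ref{l:sequence}, it therefore suffices to show
that the displayed sum equals $M_q(D)$.

We use induction and equality in~\eqref{e:Mrec}, the case $q=0$ being trivial.
The filter $D/i$ is of the same type as $D$, with $d,s,q$ all lowered by one.
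If $n_i\geq2$, the sum obeys the same recursion. If all $n_i=1$, the sum is
$\binom{d-s+q}q$. This equals $1$ for $d=s$. For $d>s$ the recursion, after
discarding the emptied class, is Pascal's rule.
\end{proof}

\section{Theorem~\ref{t:undirected}: the lower bound}\label{sec:undirected}

In this section $\br$ is always listed in non-decreasing order. We write
$D(\bn,\br)$ for $D(\bn,S(\br))$, and assume only that this set is non-empty.
These filters are preserved by our two operations.

\begin{lemma}\label{l:link}
Let $i$ be removable for $D=D(\bn,\br)$, and let $p$ be the largest index with
$r_p\leq n_i$. Obtain $\bn'$ from $\bn$ by deleting $n_i$, and $\br'$ from
$\br$ by deleting $r_p$. Then $D\setminus i=D(\bn-\bu_i,\br)$ and
$D/i=D(\bn',\br')$.
\end{lemma}

\begin{proof}
The first identity is immediate. A vector $\bx'\leq\bn'$ lies in $D/i$ if and
only if, for some $h\leq p$, it dominates a permutation of $\br$ with $r_h$
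deleted. If $h<p$, replacing $r_p$ by $r_h$ in that permutation preserves the
domination. Hence we may always take $h=p$.
\end{proof}

Fix an integer $T$. Call a non-decreasing vector \emph{tame} if either its
consecutive entries differ by at most~$1$, or they differ by at most~$2$ and all
entries have the parity of $T$. Call $\br$ \emph{$q$-tame} if every vector
obtained from it by deleting at most $q-2$ entries is tame. For $q\leq1$ this
imposes no condition. The main step is the following.

\begin{proposition}\label{p:tame}
Let $d\geq q\geq1$ and $T\geq\max_jn_j$. If $\br$ is positive and $q$-tame, then
$D=D(\bn,\br)$ satisfies $\dim\cP_q(D)\leq m_q(D)$.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t:undirected}]
The inequality~\eqref{e:undirected} was proved in Section~\ref{sec:upper}.
Choose $T\geq\max_jn_j$ with the parity of $r_1$. In case (a), a subvector of
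$\br$ with a gap larger than one takes exactly the values $r_1$ and $r_1+2$, so
every subvector is tame. In case (b), deleting at most $q-2$ entries cannot
eliminate an inner term of the progression, so the result is tame. In both
cases $\br$ is $q$-tame. Lemma~\ref{l:polynomial} and Proposition~\ref{p:tame}
give $M_q(D)\leq m_q(D)$, and Lemma~\ref{l:sequence} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tame}]
For $P\in\F[V]$, $g\in\{1,2\}$ and $k\leq d$ put
\[
 \widehat P:=P\prod_{j=1}^d\ell_j^{\,T-n_j},\qquad
 \sigma^{(g)}_k(\br):=\sum_{h=1}^k\Bigl\lceil\frac{T-r_h}g\Bigr\rceil.
\]
The sum runs over the $k$ smallest entries of $\br$. Let $\cT_q(\bn,\br)$ be the
space of all $P$ such that
\begin{equation}\label{e:T}
 \deg^{(g)}_{V_I}\widehat P\leq\sigma^{(g)}_{d-|I|}(\br)
 \qquad\text{for all }g\in\{1,2\}\text{ and }|I|<q.
\end{equation}
If $P=\prod_j\ell_j^{\,n_j-x_j}$ with $\bx\in D$, then
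$\widehat P=\prod_j\ell_j^{\,T-x_j}$. As $\bx$ dominates a permutation of
$\br$, Lemma~\ref{l:degree} gives
\[
 \deg^{(g)}_{V_I}\widehat P\leq\sum_{j\notin I}
 \Bigl\lceil\frac{T-x_j}g\Bigr\rceil\leq\sigma^{(g)}_{d-|I|}(\br).
\]
Hence $\cP_q(D)\subseteq\cT_q(\bn,\br)$.

We prove that $\dim\cT_q(\bn,\br)\leq m_q(D)$ for all $q\geq0$, by induction on
$|\bn|$ with $T$ fixed. For $q=0$ we have $\F[V]=\F$, and the bound holds. If
$q\geq1$ and $D=\{\bn\}$, then $\bn$ is a permutation of $\br$, and~\eqref{e:T}
with $g=1$ and $I=\emptyset$ forces $P$ to be constant.

Otherwise let $i$ be the smallest removable index, and take $p,\bn',\br'$ from
Lemma~\ref{l:link}. Note that $\br'$ is $(q-1)$-tame. Dividing $P$ by $\ell_i$
while lowering $n_i$ by one leaves $\widehat P$ unchanged, so
\begin{equation}\label{e:Tdiv}
 \cT_q(\bn,\br)\setminus i=\cT_q(\bn-\bu_i,\br).
\end{equation}
In view of~\eqref{e:split},~\eqref{e:mrec} and Lemma~\ref{l:link}, the induction
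will be complete once we show that
\begin{equation}\label{e:Tres}
 \cT_q(\bn,\br)/i\subseteq\cT_{q-1}(\bn',\br').
\end{equation}

For $q=1$ there is nothing to check, so assume $q\geq2$. In particular, $\br$
is tame. Let $P\in\cT_q(\bn,\br)$, write $\widehat P=\ell_i^{\,T-n_i}Q$ with
$Q=P\prod_{j\neq i}\ell_j^{\,T-n_j}$, and let $Q'$ be the restriction of $Q$ to
$\ker\ell_i$. Fix $I\subseteq[d]-i$ with $|I|\leq q-2$, and put $L:=V_{I+i}$ and
$k:=d-1-|I|$. Our task is to prove that
\begin{equation}\label{e:goal}
 \deg^{(g)}_LQ'\leq\sigma^{(g)}_k(\br')\qquad\text{for }g\in\{1,2\}.
\end{equation}
We have two bounds at our disposal. Condition~\eqref{e:T} for $I+i$, together
with Lemma~\ref{l:degree}(i), gives
\begin{equation}\label{e:first}
 \deg^{(g)}_LQ'\leq\sigma^{(g)}_k(\br).
\end{equation}
Condition~\eqref{e:T} for $I$, together with Lemma~\ref{l:degree}(ii), gives
\begin{equation}\label{e:second}
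 \deg^{(g)}_LQ'\leq\sigma^{(g)}_{k+1}(\br)-\Bigl\lceil\frac{T-n_i}g\Bigr\rceil.
\end{equation}
If $p>k$, then $\sigma^{(g)}_k(\br')=\sigma^{(g)}_k(\br)$, and~\eqref{e:first}
proves~\eqref{e:goal}. So let $p\leq k$. Then $p<d$ and
\[
 \sigma^{(g)}_k(\br')=\sigma^{(g)}_{k+1}(\br)
 -\Bigl\lceil\frac{T-r_p}g\Bigr\rceil.
\]
If $n_i=r_p$, then~\eqref{e:second} proves~\eqref{e:goal}.

The remaining case is $r_p<n_i<r_{p+1}$. By tameness, $n_i=r_p+1$ and all the
numbers $T-r_h$ are even. Consequently $\lceil(T-n_i)/2\rceil=(T-r_p)/2$,
and~\eqref{e:second} still proves~\eqref{e:goal} for $g=2$. For $g=1$ it is too
weak by one, but now Lemma~\ref{l:degree}(iii) gives
\[
 \deg_LQ'\leq2\deg^{(2)}_LQ'\leq2\sigma^{(2)}_k(\br')=\sigma^{(1)}_k(\br').
\]
This establishes~\eqref{e:goal}, and with it~\eqref{e:Tres}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:graphs}]
Repeatedly lower the smallest removable coordinate of $\bn$. The process ends
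at a permutation $\bs$ of $\br$. Applying~\eqref{e:mrec} along the way shows
that $m_1(D(\bn,\br))=|\bn|-|\br|+1$.

Consider a step in which the current vector is $\bn$, the current filter is
$D$, and the coordinate $n_i=x$ is lowered. By Lemma~\ref{l:link} and the
formula just obtained,
\[
 m_1(D/i)=|\bn|-x-|\br|+\varphi(x)+1.
\]
The host loses $|\bn|-x$ edges, so $|K^2_\bn|-m_2(D)$ drops by
$|\br|-1-\varphi(x)$. Its final value is $|K^2_\br|-1$. Over the whole process
$x$ runs through the integers of the intervals $(s_i,n_i]$, where $\bn$ is again
the initial vector. These form the same multiset as the integers of the
intervals $(r_i,n_i]$. Hence the right-hand side of~\eqref{e:undirected} is $W$,
which gives the upper bound and the cases of equality.

For the general lower bound, define a space as in~\eqref{e:T} with $q=2$, using
only $g=1$. Explicitly, its conditions are
\[
 \deg P\leq|\bn|-|\br|,\qquad
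 \deg_{V_{\{j\}}}P\leq|\bn|-n_j-|\br|+r_d\quad(j\in[d]).
\]
This space contains $\cP_2(D)$, satisfies the analogue of~\eqref{e:Tdiv}, and
has dimension one when $\bn=\bs$. In the step considered above, its members
restrict to polynomials of degree at most $|\bn|-x-|\br|+\min\{x,r_d\}$ on the
line $\ker\ell_i$. The space of restrictions therefore has dimension at most
$m_1(D/i)+\min\{x,r_d\}-\varphi(x)$. Summing~\eqref{e:split} over all steps, we
obtain for the initial filter
\[
 \dim\cP_2(D)-m_2(D)\leq\sum_{h=1}^d\sum_{x>r_h}
 \bigl(\min\{x,r_d\}-\varphi(x)\bigr)
 =\sum_{p=1}^{d-1}p\binom{r_{p+1}-r_p}2.
\]
Lemmas~\ref{l:sequence} and~\ref{l:polynomial} finish the proof.
\end{proof}

\begin{remark*}
Proposition~\ref{p:tame} fails without an assumption on $\br$. Take $q=2$,
$\br=(1,1,4)$ and $\bn=(4,4,4)$, so that $m_2(D)=22$. Over any field,
$\cP_2(D)$ is spanned by all polynomials of degree at most five and the three
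independent forms $\ell_i^3\ell_j^3$, $i<j$. Its dimension is $24$. Thus
Lemma~\ref{l:polynomial} alone cannot give equality in~\eqref{e:undirected} for
every $\br$.
\end{remark*}

\section{Weak saturation in large hosts}\label{sec:large}

For an arbitrary family, condition~\eqref{e:beta} can fail. It does hold while
the class being shrunk is larger than any member of the family requires, and
this is enough for the leading term.

\begin{proof}[Proof of Theorem~\ref{t:asymptotic}]
Let $\bc$ be the coordinatewise maximum of the members of $\cR$, so that
$\bn\geq\bc$, and let $D=D(\bn,\cR)$. For $q\geq1$ put
\[
 \kappa(I):=\min_{\br\in\cR}\sum_{j\notin I}r_j,\qquad
 A_q(\bn,\cR):=|K^q_\bn|-\sum_{I\in\binom{[d]}{q-1}}
 (\kappa(I)-1)\prod_{i\in I}n_i.
\]
As every member of $\cR$ lies in $D$, we have
\begin{equation}\label{e:betakappa}
 \beta_D(I)=\sum_{j\notin I}n_j-\kappa(I).
\end{equation}
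Define
\[
 E_q(\bn,\cR):=\max\bigl\{A_q(\bn,\cR)-M_q(D),\
 \dim\cC_q(D)-A_q(\bn,\cR)\bigr\}.
\]
Since $M_q(D)\leq\dim\cC_q(D)$, we have
$|M_q(D)-A_q(\bn,\cR)|\leq E_q(\bn,\cR)$. By Lemma~\ref{l:sequence} it suffices
to show that $E_q(\bn,\cR)=O(|\bn|^{q-2})$ for $q\geq2$.

First let $q=1$. By~\eqref{e:betakappa},
$\dim\cC_1(D)=|\bn|-\kappa(\emptyset)+1=A_1(\bn,\cR)$. We obtain a $D$-sequence
of this length by starting with a smallest set whose profile is in $\cR$,
paired with any of its vertices, and then adding the other vertices of $N$ one
by one. Hence $E_1=0$.

Now let $q\geq2$ and suppose that $n_i>c_i$. Then $i$ is removable and
\[
 D\setminus i=D(\bn-\bu_i,\cR),\qquad D/i=D(\bn',\cR'),
\]
where $\bn'$ and $\cR'$ arise by deleting the $i$-th coordinate. Every member
of $\cR'$ is at most $\bn'$, and the function $\kappa$ of $\cR'$ is
$I\mapsto\kappa(I+i)$. It follows from the definition that
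\[
 A_q(\bn,\cR)=A_q(\bn-\bu_i,\cR)+A_{q-1}(\bn',\cR').
\]
By~\eqref{e:betakappa}, $\beta_{D\setminus i}(I)$ equals $\beta_D(I)-1$ for
$i\notin I$ and $\beta_D(I)$ for $i\in I$, so Lemma~\ref{l:Crec} applies.
Combining it with~\eqref{e:Mrec} gives
\[
 E_q(\bn,\cR)\leq E_q(\bn-\bu_i,\cR)+E_{q-1}(\bn',\cR').
\]
After at most $|\bn|$ such steps we reach the constant $E_q(\bc,\cR)$, and at
most $d$ different families $\cR'$ occur on the way. As $E_1=0$, we get
$E_2=O(1)$, and then $E_q=O(|\bn|^{q-2})$ by induction on $q$. This
proves~\eqref{e:asymptotic}.

Finally, for $\cR=S(\br)$ and $|I|=q-1$ we have
$\kappa(I)=r_1+\dots+r_{d-q+1}$. Together with Lemma~\ref{l:sequence}, this
yields~\eqref{e:asymptotic2}.
\end{proof}

\end{document}
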